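\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Difference of Two Squares Disproves\\ the Brown--Colbourn Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Royle and Sokal showed that the Brown--Colbourn conjecture on zeros of
reliability polynomials fails even for simple planar graphs, and that its
multivariate version holds precisely for the series-parallel graphs.
Their disproof of the univariate conjecture rests on roots found by computer.
We derive both results, with no numerical work, from one polynomial
identity for $K_4$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph, possibly with multiple edges, and regard
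it as a network whose links work independently, link $e$ with probability
$p_e$. The probability that the working links connect all the vertices is the
\emph{reliability polynomial}
\[
 R_G(\mathbf p)=\sum_{\substack{A\subseteq E\\ (V,A)\text{ connected}}}
 \ \prod_{e\in A}p_e\prod_{e\notin A}(1-p_e).
\]
We write $R_G(p)$ when every $p_e$ equals $p$. Loops have no effect on $R_G$,
so all our graphs will be loopless.

Two conjectures were made about the complex zeros of $R_G$, the first by Brown
and Colbourn \cite{BC} and the second by Sokal \cite{S01}:
\begin{quote}
{\bf Univariate conjecture.} $R_G(p)$ has no zero with $|p-1|>1$.

{\bf Multivariate conjecture.} $R_G(\mathbf p)$ has no zero with
$|p_e-1|>1$ for every $e$.
\end{quote}
For series-parallel graphs\footnote{We call a graph \emph{series-parallel} if
it contains no subdivision of $K_4$. Equivalently \cite{Duffin}, each block
arises from a single edge by series and parallel extensions. The proof in
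\cite{RS} uses this same excluded-subdivision property. The definition stated
there, which starts from a forest, has to be read blockwise: taken literally it
would omit a triangle with a pendant edge at each corner.}
these were proved by Wagner \cite{Wagner} and Sokal \cite{S01}, respectively.
Royle and Sokal \cite{RS} then refuted both.

\begin{theorem}[Royle and Sokal]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] The multivariate conjecture fails for $K_4$.
\item[(ii)] The univariate conjecture fails for a planar graph obtained from
$K_4$ by adding parallel edges, and for a simple planar graph obtained from
$K_4$ by adding parallel edges and then subdividing.
\item[(iii)] A connected graph satisfies the multivariate conjecture if and
only if it is series-parallel.
\end{enumerate}
\end{theorem}

Their proofs of (i) and (iii) use expansions of the roots in fractional powers.
For (ii) they give a heuristic, which they note is not a proof, and then locate
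roots by computer. Brown and Mol \cite{BM} later found roots farther from the
disc, and smaller simple counterexamples, by numerical computation and the
Schur--Cohn test. Bencs, Piombi and Regts \cite{BPR}, using normal families,
showed that roots leave the disc in almost every direction. We know of no
earlier proof of (ii) that avoids machine calculation.

The purpose of this note is to give a short proof of the whole theorem.
The new ingredient is the identity \eqref{squares}, which writes a
two-variable polynomial of $K_4$ as a difference of two squares and so exhibits
its zeros. Part (i) is then immediate, and (ii) and (iii) follow by continuity
of zeros. The graphs are those of \cite{RS}. We quote only two classical
results:
\begin{itemize}
\item \emph{Hurwitz's theorem} \cite{Ahlfors}. If entire functions $F_m$ of one
variable converge locally uniformly to $F\not\equiv0$, then every neighbourhood
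of a zero of $F$ contains a zero of $F_m$ for all large $m$.
\item \emph{Dirac's theorem} \cite{Dirac}. Every simple graph of minimum degree
at least $3$ contains a subdivision of $K_4$.
\end{itemize}

As in \cite{RS}, we work with the polynomial
\[
 C_G(\mathbf v)=\sum_{\substack{A\subseteq E\\ (V,A)\text{ connected}}}
 \ \prod_{e\in A}v_e .
\]
If $1+v_e=1/(1-p_e)$, then $R_G(\mathbf p)=C_G(\mathbf v)\prod_e(1-p_e)$.
So a counterexample amounts to a zero of $C_G$ with $0<|1+v_e|<1$ for every
$e$. For $\lambda>0$ put
\begin{equation}\label{disc}
 D_\lambda=\{v:\ |\lambda+v|<\lambda\}
 =\{v\ne0:\ \Re(1/v)<-1/(2\lambda)\}.
\end{equation}
These discs increase with $\lambda$, and every $v\in D_{1/2}$ satisfies
$0<|1+v|<1$.

Section~\ref{s2} treats $K_4$ and proves (i). Section~\ref{s3} recalls the
rules for parallel and series edges. Sections~\ref{s4} and~\ref{s5} prove (ii)
and (iii).

\section{The multivariate conjecture fails for $K_4$}\label{s2}

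Give two disjoint edges of $K_4$ the weight $a$ and the other four the weight
$b$ (this is case (b) of \cite{RS}), and call the resulting polynomial
$C(a,b)$. Put $x=1/a$ and $y=1/b$. Then $C(a,b)/(a^2b^4)$ enumerates the edge
sets whose deletion leaves $K_4$ connected. These are all the sets of at most
three edges except the four vertex stars, each of which has weight $xy^2$.
Hence
\begin{align}
 \frac{C(a,b)}{a^2b^4}
 &=1+(2x+4y)+(x^2+8xy+6y^2)+(4x^2y+8xy^2+4y^3)\notag\\
 &=(4y+2)(x+y+1)^2-(x+2y+1)^2.\label{squares}
\end{align}
Indeed, both lines equal $(4y+1)x^2+2(2y+1)^2x+4y^3+6y^2+4y+1$.

\begin{proposition}\label{key}
For every $L>0$ there are nonzero $a_0,b_0$ with
\[
 C(a_0,b_0)=0,\qquad \Re(1/b_0)=-L,\qquad \Re(1/a_0)<-2L,
\]
such that $C(a,b_0)$ is not identically zero as a polynomial in $a$.
\end{proposition}

\begin{proof}
Let $y=-L+iT$ with $T>0$, and let $w$ be the square root of $4y+2$ with
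negative real part. By \eqref{squares} we get a zero by solving the linear
equation $w(x+y+1)=x+2y+1$, which gives
\[
 x=-y-1+\frac{y}{w-1}.
\]
As $T\to\infty$ we have $w\sim-(1+i)\sqrt{2T}$. Since $y=(w^2-2)/4$, it
follows that $y/(w-1)=w/4+O(1)$. Therefore
\[
 \Re x=\tfrac14\Re w+O(1)\longrightarrow-\infty .
\]
Take $T$ large, $a_0=1/x$ and $b_0=1/y$. The last assertion holds because the
coefficient $4y+1$ of $x^2$ in \eqref{squares} is nonzero.
\end{proof}

By \eqref{disc}, the choice $L=1/\lambda$ gives a zero of $C$ with
$a_0,b_0\in D_\lambda$. The case $\lambda=1/2$ proves Theorem~\ref{main}(i).

\section{Reducing parallel and series edges}\label{s3}

We need two standard rules (see \cite[Section 3]{RS}).

Parallel edges of weights $v_1,\dots,v_j$ can be replaced, without changing
$C_G$, by one edge whose weight $v_*$ satisfies
\begin{equation}\label{par}
 1+v_*=\prod_i(1+v_i).
\end{equation}
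This is because $v_*$ is the total weight of the nonempty subsets of these
edges.

Next, take a path whose inner vertices have degree $2$, with nonzero weights
$v_1,\dots,v_j$ such that $\sum_i1/v_i\neq0$. Let $G'$ be obtained by replacing
the path with one edge of weight $v_*$. Then
\begin{equation}\label{ser}
 C_G=\frac{v_1\cdots v_j}{v_*}\,C_{G'}
 \qquad\text{if}\qquad \frac1{v_*}=\sum_i\frac1{v_i}.
\end{equation}
Indeed, a connected spanning subgraph either uses the whole path (weight
$v_1\cdots v_j$) or omits exactly one of its edges (total weight
$v_1\cdots v_j/v_*$), and these cases correspond to using and omitting the new
edge. In particular, $j$ series edges of weight $v$ act as one edge of weight
$v/j$, with prefactor $jv^{j-1}$.

\section{The univariate conjecture fails too}\label{s4}

Let $G_{m,n}$ be obtained from $K_4$ by replacing each $a$-edge with $m$
parallel edges and each $b$-edge with $n$ parallel edges. Let $S_{m,n}$ be
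obtained from $G_{m,n}$ by subdividing every edge once. Both graphs are planar,
and $S_{m,n}$ is simple. By \eqref{par} and \eqref{ser},
\begin{equation}\label{GS}
 C_{G_{m,n}}(z-1)=C(z^m-1,\,z^n-1),\qquad
 C_{S_{m,n}}(v)=(2v)^{2m+4n}\,C_{G_{m,n}}(v/2).
\end{equation}
The following statement contains Theorem~\ref{main}(ii).

\begin{theorem}\label{uni}
For every sufficiently large $m$, the univariate conjecture fails for
$G_{m,1}$. For each such $m$, it fails for $S_{km,k}$ whenever $k$ is
sufficiently large.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{key} with $L=1/2$. Then $|1+b_0|=1$. Also
$a_0\in D_{1/2}$, so $1+a_0=e^{\xi_0}$ with $\Re\xi_0<0$. Choose $m$th roots of
unity $\omega_m$ tending to $1+b_0$, and substitute $z=\omega_me^{\xi/m}$ in
\eqref{GS}. As $m\to\infty$,
\[
 C_{G_{m,1}}(z-1)=C(e^\xi-1,\ \omega_me^{\xi/m}-1)
 \longrightarrow C(e^\xi-1,\ b_0)
\]
locally uniformly in $\xi$. The limit vanishes at $\xi_0$ but not identically.
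By Hurwitz's theorem, for all large $m$ the left side vanishes at some $\xi$
with $\Re\xi<0$. There $0<|z|<1$, which proves the first claim.

Write this zero as $z=e^{-\eta}$ with $\Re\eta>0$, and put
$v_k=2(e^{-\eta/k}-1)$. Since $(1+v_k/2)^k=z$, \eqref{GS} shows that $v_k$ is a
zero of $C_{S_{km,k}}$. Finally,
\[
 |1+v_k|^2=1-\frac{4\Re\eta}{k}+O(k^{-2}),
\]
which lies in $(0,1)$ for all large $k$.
\end{proof}

Rescaling $z$ near the unit circle is a familiar way to find limits of zeros;
for related arguments see \cite{BKW,S04,Buys}. The passage to simple graphs in
the second paragraph is due to Royle and Sokal.

\medskip\noindent
{\bf Remark on explicit examples} (not used in any proof).
Royle and Sokal single out $G_{6,1}$, with $16$ edges, and $S_{638,58}$, with
$1512$ vertices and $3016$ edges. Each can be confirmed by evaluating a
polynomial and its derivative at one point.

If a polynomial $f$ of degree $d$ has no zero in the disc $|z-c|<|\zeta-c|$,
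and $f(\zeta)\ne0$, then
\begin{equation}\label{test}
 \Re\frac{(\zeta-c)f'(\zeta)}{f(\zeta)}
 =\sum_{f(r)=0}\Re\frac{\zeta-c}{\zeta-r}\le\frac d2,
\end{equation}
because each term is at most $1/2$. (This observation goes back to Laguerre.)
By \eqref{squares}, $C(s-1,t-1)=(t-1)P(s,t)$, where
\[
 P(s,t)=(t+1)(t^2+1)s^2-4(t+1)s-2t+6 .
\]
Take $f(z)=P(z^m,z^n)$, of degree $2m+3n$. With $c$ and $\zeta$ as below, all
the quantities are Gaussian rationals, shown here rounded.
\begin{center}\small
\begin{tabular}{c|c|c}
$(m,n)$ & $(6,1)$ & $(638,58)$\\ \hline
$c$ & $0$ & $1/2$\\
$\zeta$ & $(3+4i)/5$ & $1/(1-0.0092i)$\\
$\zeta^m$ & $0.752192-0.658944i$ & $0.8912291-0.3913369i$\\
$\zeta^n$ & $0.6+0.8i$ & $0.8588786+0.5073763i$\\
$f(\zeta)$ & $0.0215+0.1075i$ & $-0.00410-0.00436i$\\
$(\zeta-c)f'(\zeta)$ & $-17.54+10.44i$ & $-394.0+309.1i$\\ \hline
left side of \eqref{test} & $>60$ & $>7000$\\
$d/2$ & $7.5$ & $725$
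\end{tabular}
\end{center}
So \eqref{test} is violated, and $f$ has a zero $z$ with $|z|<1$ in the first
case and $|2z-1|<1$ in the second. In both cases $z\neq c$, since $P>0$ on
$[0,\frac12]^2$. By \eqref{GS}, $v=z-1$ and $v=2z-2$ are the required zeros for
$G_{6,1}$ and $S_{638,58}$, respectively.

\section{The multivariate property characterizes series-parallel graphs}
\label{s5}

Following \cite{RS}, say that $G$ has \emph{property} BC$_\lambda$ if
$C_G(\mathbf v)\ne0$ whenever every $v_e$ lies in $D_\lambda$. Property BC$_1$
implies the multivariate conjecture for $G$, and the conjecture implies
BC$_{1/2}$. So Theorem~\ref{main}(iii) follows from the sharper form below,
which is \cite[Theorem 5.6]{RS}.

\begin{theorem}
For a loopless connected graph $G$, these three conditions are equivalent:
\begin{enumerate}
\item[(a)] $G$ has property {\rm BC}$_1$;
\item[(b)] $G$ has property {\rm BC}$_\lambda$ for some $\lambda>0$;
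\item[(c)] $G$ is series-parallel.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b).

(b) $\Rightarrow$ (c). We use the idea of \cite{RS} of letting the unwanted
weights tend to zero, but need only one variable. Suppose that $G$ contains a
subdivision $H$ of $K_4$, whose six paths have length at most $\ell$, and let
$\lambda>0$. Take $a_0,b_0\in D_{\lambda/\ell}$ from Proposition~\ref{key}.
Extend $H$ to a spanning subgraph of $G$ by attaching pendant edges one at a
time. For $a\in D_{\lambda/\ell}$ and $0<\varepsilon<\lambda$, assign weights
as follows:
\begin{itemize}
\item on a path of $H$ of length $j$, every edge gets $ja$ or $jb_0$, according
as the path represents an $a$-edge or a $b$-edge;
\item the attached edges get $-\lambda$;
\item all remaining edges get $-\varepsilon$.
\end{itemize}
All these weights lie in $D_\lambda$. A pendant edge multiplies the polynomial
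by its weight. So by \eqref{ser}, as $\varepsilon\to0$ the polynomial
$a\mapsto C_G$ tends to $\kappa a^NC(a,b_0)$, for some constant $\kappa\ne0$
and integer $N\ge0$. This limit vanishes at $a_0$ but not identically. By
Hurwitz's theorem, for some small $\varepsilon$ the polynomial $C_G$ vanishes
at some $a\in D_{\lambda/\ell}$. Thus BC$_\lambda$ fails.

(c) $\Rightarrow$ (a). This is Sokal's induction \cite{S01}. Let all weights
lie in $D_1$, and induct on the number of edges; a single vertex has $C_G=1$.
If $G$ has two parallel edges, merge them by \eqref{par}; the new weight lies
in $D_1$. Otherwise $G$ is simple, and by Dirac's theorem it has a vertex of
degree $1$ or $2$. Deleting a vertex of degree $1$ divides $C_G$ by a nonzero
weight. At a vertex of degree $2$ we have $\Re(1/v_1+1/v_2)<-1$, so
\eqref{ser} applies, with a nonzero prefactor and with $v_*\in D_1$. In each
case the smaller graph is loopless, connected and series-parallel. Its
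polynomial is nonzero by induction, and hence so is $C_G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.V. Ahlfors, \emph{Complex Analysis}, 2nd ed.,
McGraw-Hill, New York, 1966.

\bibitem{BPR} F. Bencs, C. Piombi and G. Regts, On the complex zeros and the
computational complexity of approximating the reliability polynomial,
arXiv:2512.11504.

\bibitem{BKW} S. Beraha, J. Kahane and N.J. Weiss, Limits of zeroes of
recursively defined polynomials, \emph{Proc. Nat. Acad. Sci. USA} {\bf 72}
(1975), 4209.

\bibitem{BC} J.I. Brown and C.J. Colbourn, Roots of the reliability polynomial,
\emph{SIAM J. Discrete Math.} {\bf 5} (1992), 571--585.

\bibitem{BM} J. Brown and L. Mol, On the roots of all-terminal reliability
polynomials, \emph{Discrete Math.} {\bf 340} (2017), 1287--1299;
arXiv:1703.10566.

\bibitem{Buys} P. Buys, Density of reliability roots of simple graphs in the
unit disk, arXiv:2604.07541.

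\bibitem{Dirac} G.A. Dirac, A property of 4-chromatic graphs and some remarks
on critical graphs, \emph{J. London Math. Soc.} {\bf 27} (1952), 85--92.

\bibitem{Duffin} R.J. Duffin, Topology of series-parallel networks,
\emph{J. Math. Anal. Appl.} {\bf 10} (1965), 303--318.

\bibitem{RS} G. Royle and A.D. Sokal, The Brown--Colbourn conjecture on zeros
of reliability polynomials is false, \emph{J. Combin. Theory Ser. B} {\bf 91}
(2004), 345--360; arXiv:math/0301199.

\bibitem{S01} A.D. Sokal, Bounds on the complex zeros of (di)chromatic
polynomials and Potts-model partition functions,
\emph{Combin. Probab. Comput.} {\bf 10} (2001), 41--77.

\bibitem{S04} A.D. Sokal, Chromatic roots are dense in the whole complex plane,
\emph{Combin. Probab. Comput.} {\bf 13} (2004), 221--261.

\bibitem{Wagner} D.G. Wagner, Zeros of reliability polynomials and $f$-vectors
of matroids, \emph{Combin. Probab. Comput.} {\bf 9} (2000), 167--190.

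\end{thebibliography}
\end{document}
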